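\documentclass[a4paper,11pt]{elsarticle}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\UP}{UP}
\newcommand{\BA}{\mathbf A}
\newcommand{\BB}{\mathbf B}
\newcommand{\BD}{\mathbf D}
\newcommand{\BE}{\mathbf E}
\newcommand{\BF}{\mathbf F}
\newcommand{\BG}{\mathbf G}
\newcommand{\BP}{\mathbf P}
\newcommand{\BX}{\mathbf X}
\newcommand{\BY}{\mathbf Y}
\newcommand{\BZ}{\mathbf Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}

\begin{document}
\begin{frontmatter}
\title{Regular families without long holes, antichains and duality pairs on sparse classes of relational structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

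\begin{abstract}
Erd\H os, P\'alv\"olgyi, Tardif and Tardos proved that an antichain of cores
has a finite dual precisely when it is a regular family of forests. We show
that this is the first level of a hierarchy, and we determine every level. For
$g\ge0$, an antichain of cores (excluding some complete bipartite subgraph if
$g\ge2$) has a finite dual on every class with bounded weak $g$-colouring
number if and only if it is regular and has no hole longer than $g$. Their
theorem is the case $g=0$. At the other end, an antichain of cores with bounded
expansion has a finite dual on every class with bounded expansion if and only
if it is regular and its holes have bounded length. This shows exactly how far
the restricted duality theorem of Ne\v set\v ril and Ossona de Mendez extends
to infinite antichains of bounded expansion.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Let $\cO$ be a family of finite relational structures, and call a structure
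{\em $\cO$-free} if it receives no homomorphism from a member of $\cO$. A
family $\cD$ of finite structures is a {\em dual of $\cO$ on a class $\cC$} if
it has the following property.
\begin{quote}
Every member of $\cD$ is $\cO$-free, and every $\cO$-free member of $\cC$
admits a homomorphism to a member of $\cD$.
\end{quote}
Terminology is collected in Section~\ref{sec:prelim}. When $\cC$ consists of
all structures, $(\cO,\cD)$ is a homomorphism duality pair in the usual sense.
For smaller classes one speaks of restricted dualities. The question is when
$\cD$ can be chosen finite.

Without a restriction on $\cC$, the answer is governed by forests. Finite
families $\cO$ are treated in \cite{NT,FNT}, and infinite antichains with a
finite dual are constructed in \cite{ETT}. Erd\H os, P\'alv\"olgyi, Tardif and
Tardos \cite{EPTT} completed the picture: an antichain of cores has a finite
dual exactly when it is a regular family of forests. Regularity was later
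carried over to obstructions with cycles, at the price of infinite duals. In
\cite{HN} an $\omega$-categorical dual is built for every family of connected
structures that is regular in a strong sense. Limits of that method are found
in \cite{AT}, and $\omega$-categorical duals are obtained from definability in
monadic second-order logic in \cite{BKR}.

On sparse classes, obstructions with cycles can have finite duals. In \cite{HH}
this is shown for a single connected graph and classes of bounded degree.
Ne\v set\v ril and Ossona de Mendez \cite{NO3,NOfo} proved that every finite
family of connected structures has a finite dual on every class with bounded
expansion, and Madelaine \cite{M} extended this to problems given by finitely
many forbidden coloured patterns. These are sufficient conditions. They do not
tell which infinite antichains have such duals, nor how much sparsity a given
obstruction requires.

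We answer both questions. Call a class {\em $g$-sparse} if its weak
$g$-colouring number is bounded. Every class is $0$-sparse, the $1$-sparse
classes are those of bounded degeneracy, and a class has bounded expansion if it
is $g$-sparse for all $g$. A {\em hole} is a chordless cycle, defined so that
the structures without holes are the forests. Our main result,
Theorem~\ref{th:main}, is the following.
\begin{quote}
An antichain of cores has a finite dual on every $g$-sparse class if and only
if it is regular and has no hole longer than $g$.
\end{quote}
For $g\ge2$ the antichain is assumed to exclude some complete bipartite
subgraph, and the statement is false without this assumption. The case $g=0$ is
the theorem of \cite{EPTT}. Theorem~\ref{th:be} settles the limiting case.
\begin{quote}
An antichain of cores with bounded expansion has a finite dual on every class
with bounded expansion if and only if it is regular and its holes have bounded
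length.
\end{quote}

Already for a single core, the first result sharpens \cite{NO3}. The proof there
uses low tree-depth colourings, so the sparsity it asks for grows with the size
of the obstruction. In fact only the longest hole matters: every complete graph,
for instance, has a finite dual on every $3$-sparse class. For an infinite
example, take the directed paths with marked ends, each with two further marked
vertices joined to the whole path. This antichain lies outside the scope of
\cite{HN}, as shown in \cite{AT}. Its longest holes have length $4$, so it has a
finite dual on all $4$-sparse classes but not on all $3$-sparse classes. Our
necessary conditions use all the classes of a given level; we do not
characterize duals on one fixed class, such as the planar structures.

The paper is organized as follows. In Section~\ref{sec:reg} we show that a
regular family with bounded treewidth and no long holes has a regular upward
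closure. In Section~\ref{sec:duals} we construct duals on $g$-sparse classes
from this. Neither step needs an antichain. In Section~\ref{sec:anti} we state
the two characterizations and reduce them to two necessary conditions.
Section~\ref{sec:necreg} proves the first of these, regularity.
Section~\ref{sec:short} proves the second, a uniform bound on the holes in the
case of bounded expansion.

\section{Preliminaries}\label{sec:prelim}

\subsection{Structures and holes}
Structures are finite and have a fixed finite relational type $\sigma$, unless
another type is named. Isomorphic structures are not distinguished. A
{\em hyperedge} is a relation symbol together with a tuple in that relation.
Substructures need not be induced. Two distinct vertices are {\em adjacent} if
they occur in a common hyperedge. Paths, components, treewidth and other graph
notions refer to the resulting (Gaifman) graph, and $\BA-S$ is this graph with
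the set $S$ deleted. We write $N(K)$ for the set of vertices outside $K$ with a
neighbour in $K$, and $N[K]=K\cup N(K)$.

\begin{definition}
A {\em hole of length $1$} is a vertex that occurs twice in one hyperedge. A
{\em hole of length $2$} is a pair of distinct vertices that occur together in
two hyperedges. For $n\ge3$, a {\em hole of length $n$} is an induced cycle on
$n$ vertices that is not contained in a hyperedge.
\end{definition}

The last condition matters only for $n=3$. A {\em forest} is a structure whose
vertex--hyperedge incidence multigraph has no cycles or parallel edges. Every
hole gives a cycle of this multigraph, and a shortest cycle gives a hole. So the
forests are the structures without holes. In the same way, if no hole is longer
than $1$, then the incidence multigraph is a forest after merging parallel
edges. The hyperedges can then be ordered so that each meets the union of the
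earlier ones in at most one vertex, and the treewidth is bounded in terms of
$\sigma$.

\subsection{Homomorphisms}
We write $\BA\to\BB$ if there is a homomorphism from $\BA$ to $\BB$. A
{\em core} is a structure all of whose endomorphisms are automorphisms. An
{\em antichain} is a family with no homomorphism between distinct members. The
{\em upward closure} $\UP(\cO)$ consists of all structures that are not
$\cO$-free. Note that $\cO$ has a finite dual on $\cC$ exactly when the
$\cO$-free members of $\cC$ map to $\cO$-free structures of bounded size.

A {\em section} of a homomorphism $\pi:\BB\to\BA$ is a homomorphism
$s:\BA\to\BB$ such that $\pi s$ is the identity. As in \cite{EPTT}, we use
antichains through the following observation.

\begin{lemma}\label{lem:section}
Let $\cO$ be an antichain of cores and $\BA\in\cO$. If $\pi:\BB\to\BA$ has no
section, then $\BB$ is $\cO$-free.
\end{lemma}
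\begin{proof}
If $f:\BA'\to\BB$ with $\BA'\in\cO$, then $\pi f$ is an isomorphism and
$f(\pi f)^{-1}$ is a section.
\end{proof}

\subsection{Sparse classes}
Given a linear order on the vertices of a graph, let $W_r(x)$ be the set of
vertices $y$ such that $y$ is the least vertex of some path of length at most
$r$ from $x$ to $y$. Using walks instead of paths gives the same set. The
{\em weak $r$-colouring number} \cite{KY} is the minimum of $\max_x|W_r(x)|$
over all orders. A class is {\em $g$-sparse} if its weak $g$-colouring numbers
are bounded. By \cite{Z}, a class has bounded expansion if and only if it is
$g$-sparse for every $g$, and we take this as the definition. Classes of bounded
treewidth have bounded expansion; see \cite{NObook}.

We quote the following results on graphs.
\begin{itemize}
\item[(G1)] For fixed $s$ and $\ell$, the graphs with no $K_{s,s}$ subgraph and
no induced cycle longer than $\ell$ have bounded treewidth \cite{We}.
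\item[(G2)] A graph $G$ of treewidth at most $t$ has a chordal supergraph $H$ on
the same vertices, with cliques of size at most $t+1$, in which every added edge
lies in a clique $S$ such that at least two components $F$ of $G-S$ are
{\em full}, that is, $N_G(F)=S$ \cite{PS}.
\item[(G3)] Graphs of bounded treewidth whose induced paths have bounded length
have paths of bounded length \cite{GRS}, and hence bounded tree-depth
\cite{NObook}.
\item[(G4)] If $G$ has treewidth at least $\kappa$, then one can choose a
component $\beta(X)$ of $G-X$ for each set $X$ of at most $\kappa$ vertices so
that any two chosen components intersect or are adjacent \cite{ST}. In
particular, $\beta(X')\subseteq\beta(X)$ when $X\subseteq X'$.
\item[(G5)] Let $\Delta\ge3$. If $G$ is connected and $G-S$ has at most
$(\Delta-2)|S|+2$ components for every $S$, then $G$ has a spanning tree of
maximum degree at most $\Delta$ \cite{Win}.
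\end{itemize}

\section{Regular families without long holes}\label{sec:reg}

For a finite set $I$, an {\em $I$-rooted structure} is a structure with a map
from $I$ to its vertices. Homomorphisms of rooted structures preserve the roots.
For $I$-rooted $\BX$ and $\BY$, the structure $\BX\oplus\BY$ is obtained from
their disjoint union by identifying corresponding roots.

\begin{definition}\label{def:reg}
For $I$-rooted structures, put $\BX\sim_\cO\BX'$ if
$$\BX\oplus\BY\in\cO\iff\BX'\oplus\BY\in\cO$$
for every $I$-rooted $\BY$. The family $\cO$ is {\em regular} if $\sim_\cO$ has
finitely many classes for each $I$.
\end{definition}

The equivalence is preserved when roots are forgotten or repeated. To prove
regularity it suffices to consider structures with distinct roots. Indeed, the
class of a general $\BX$ is determined by the equalities among its roots and the
classes of the finitely many structures obtained by identifying further roots.

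This is Courcelle's notion of recognizability. In particular, every
{\em MSO-definable} family is regular \cite{C}, where MSO is monadic
second-order logic with quantifiers over sets of vertices and sets of
hyperedges. For families of forests, Definition~\ref{def:reg} agrees with the
definition in \cite{EPTT}, which has a single root. The reason is that an
$I$-rooted forest splits into boundedly many hyperedges and pieces with at most
two roots, and inside a forest a connected piece with two roots matters only
through the map it induces on the classes with one root. Our proofs do not use
this fact.

For the rest of this section, $\cO$ is a regular family whose members have
treewidth at most $t$ and no hole longer than $\ell$, where $\ell\ge3$. A
{\em flap} of a structure $\BA$ is a component of $\BA-N[L]$, where the set $L$
is connected or empty. A flap may have many neighbours, but it is attached to
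them through a skeleton of bounded tree-depth.

\begin{lemma}\label{lem:skeleton}
There is $p=p(t,\ell)$ such that every flap $K$ of every $\BA\in\cO$ has a
subset $T$ with the following properties.
\begin{itemize}
\item[(i)] Every component $J$ of $K\setminus T$ has $|N(J)|\le t+1$.
\item[(ii)] The graph $\Gamma$ obtained from the graph induced on $T$ by making
each $N(J)\cap T$ a clique has tree-depth at most $p$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $K$ be a component of $\BA-N[L]$, and take $H$ from (G2). Let $T$ consist of
the vertices of $K$ that have an $H$-neighbour in $L$. If $L$ is empty, the
claims are trivial. Otherwise, each $J$ is disjoint from $L$ and not adjacent to
it in $H$, while every vertex of $N(J)$ is adjacent in $H$ to both $J$ and $L$.
Since $H$ is chordal, $N(J)$ is a clique of $H$. This gives (i), and shows that
$\Gamma$ is a subgraph of $H$.

By (G3) it remains to bound the induced paths of $\Gamma$. In such a path,
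replace each added edge by a shortest path through a corresponding component
$J$. No third vertex of the path lies in the clique $N(J)\cap T$, so we get an
induced path $P$ of $\BA$ inside $K$, with ends $u,u'\in T$. Suppose that $P$ is
longer than $(2t+1)\ell$.

The edge of $H$ from $u$ to $L$ is an added edge. Let $S$ be the clique that
(G2) gives for it. Two vertices of $S$ that are consecutive along $P$ are at
distance at most $\ell$ along $P$. Otherwise the subpath between them could be
closed to a long hole through a full component not containing its interior.
Hence the last vertex $s$ of $P$ in $S$ is within distance $t\ell$ of $u$ along
$P$. Choose a full component $F$ of $\BA-S$ that does not contain the part of
$P$ after $s$. Then $F$ is adjacent to $s$ and to a vertex of $L$, but not to
that part of $P$. Define $s'$ and $F'$ in the same way from the other end.

The subpath from $s$ to $s'$ is longer than $\ell$. The connected set
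$F\cup L\cup F'$ is disjoint from it, and is adjacent to its ends but not to its
interior. This yields a hole longer than $\ell$, a contradiction.
\end{proof}

Fix $I$. Until the end of the section, all roots are distinct. Extend $\sigma$
to a finite type $\sigma^+$ by adding a $j$-ary symbol $R_q$ for each
$\sim_\cO$-class $q$ of structures with $j$ roots, $0\le j\le t+1$. Expand each
structure $\BX$ to $\BX^+$ by letting $R_q(x_1,\dots,x_j)$ hold when some member
of $q$ maps to $\BX$ with its roots going to $x_1,\dots,x_j$.

The {\em profile} of an $I$-rooted structure $\BX$ is the set of $I$-rooted
$\sigma^+$-structures $\BF\to\BX^+$ whose non-root vertices induce a graph of
tree-depth at most $p$. Up to homomorphic equivalence, there are finitely many
$I$-rooted structures of a given finite type and bounded tree-depth \cite{R}.
Hence there are finitely many profiles.

Let $\BX$ and $\BX'$ have the same profile. They have the same hyperedges on
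their roots, so both are induced substructures of $\BX\oplus\BX'$. We denote
their common set of roots by $I$.

\begin{lemma}\label{lem:transfer}
Let $h:\BA\to\BX\oplus\BX'$ with $\BA\in\cO$. Let $K$ be a union of pairwise
disjoint, non-adjacent flaps with $h(N(K))\subseteq I$ and
$h(K)\subseteq V(\BX)$. Then we can replace $K$ by a new set of vertices,
changing only hyperedges within this set and $N(K)$, so that the result is in
$\cO$ and has a homomorphism to $\BX\oplus\BX'$ that maps the new set into
$\BX'$ and agrees with $h$ elsewhere. The same holds with $\BX$ and $\BX'$
exchanged.
\end{lemma}
\begin{proof}
Let $T$ be the union of the sets given by Lemma~\ref{lem:skeleton}. For a
component $J$ of $K\setminus T$, consider the structure on $N[J]$ formed by the
hyperedges meeting $J$, rooted at $N(J)$ in some order. Let $q(J)$ be its class.

On $T\cup N(K)$, take the hyperedges of $\BA$ that lie in this set and meet $T$,
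and add $R_{q(J)}(N(J))$ for every $J$. Replace each vertex of $N(K)$ by its
image in $I$. This gives an $I$-rooted structure $\BF$, and $h$ shows that $\BF$
is in the profile of $\BX$. So there is a homomorphism $f:\BF\to(\BX')^+$.

For each $J$ in turn, replace the piece on $N[J]$ by a member of $q(J)$ that
witnesses the corresponding tuple of $(\BX')^+$. Each replacement preserves
membership in $\cO$. Map $T$ by $f$, and map the new pieces by their witnessing
homomorphisms.
\end{proof}

The next proof removes ``old parts'' one at a time, a device taken from the last
section of \cite{EPTT}.

\begin{lemma}\label{lem:amalgam}
If $\BX\oplus\BX'\in\UP(\cO)$, then $\BX\in\UP(\cO)$.
\end{lemma}
\begin{proof}
Given $h:\BA\to\BX\oplus\BX'$ with $\BA\in\cO$, the {\em old parts} are the
components of $h^{-1}(V(\BX')\setminus I)$. Choose $\BA$ and $h$ with as few old
parts as possible. If there are none, we are done, so suppose there is one.

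Call a flap a {\em cell} if $h$ maps its neighbourhood into $I$. An old part is
contained in every cell that it meets. The components of $\BA$ are cells, so we
can choose an inclusion-minimal cell $K^*$ among those containing an old part.
Say $K^*$ is a component of $\BA-N[L]$ and contains the old part $K$.

Let $K'$ be a component of $\BA-N[K]$ that meets $K^*$. It is a cell, because
$h(N(K))\subseteq I$. We claim that $K'\subseteq K^*$. Otherwise $K'$ contains a
vertex of $N(K^*)\subseteq N(L)$, and hence all of $L$. The component of
$\BA-N[K']$ containing $K$ is then a cell inside $K^*\setminus K'$, contrary to
minimality. Thus $K'$ is a cell properly contained in $K^*$. By minimality it
contains no old part, so $h$ maps it into $\BX$.

Apply Lemma~\ref{lem:transfer} to the union of all these $K'$. Now the whole set
that has taken the place of $K^*$ is mapped into $\BX'$. No hyperedge meeting
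$L$ has changed, so this set is a union of components of the complement of
$N[L]$, and its neighbours are mapped into $I$. A second application of
Lemma~\ref{lem:transfer} moves it into $\BX$. The old parts outside $K^*$ are
unchanged and no others remain. This contradicts the choice of $\BA$ and $h$.
\end{proof}

\begin{theorem}\label{th:up}
If $\cO$ is regular and has bounded treewidth and holes of bounded length, then
$\UP(\cO)$ is regular.
\end{theorem}
\begin{proof}
For an $I$-rooted $\BZ$, consider the set of profiles of all $\BX$ with
$\BZ\to\BX$. There are finitely many such sets. Suppose that $\BZ$ and $\BZ'$
have the same set and that $\BZ'\oplus\BY\in\UP(\cO)$. Put $\BX=\BZ\oplus\BY$,
keeping the roots. Some $\BX'$ with $\BZ'\to\BX'$ has the same profile as $\BX$.
Then $\BZ'\oplus\BY\to\BX'\oplus\BX$, so $\BX\in\UP(\cO)$ by
Lemma~\ref{lem:amalgam}. By symmetry, $\BZ\sim_{\UP(\cO)}\BZ'$.
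\end{proof}

\section{Constructions of restricted duals}\label{sec:duals}

Throughout this section $\cU$ is a regular family with $\cU=\UP(\cU)$, and roots
may coincide. For $I$-rooted structures write $\BX\preceq\BX'$ if
$\BX\oplus\BY\in\cU$ implies $\BX'\oplus\BY\in\cU$ for all $\BY$. This relation
is transitive, and it holds if $\BX\to\BX'$ or $\BX\sim_\cU\BX'$. If a part of a
rooted structure is attached to the rest along roots of its own, then replacing
it by a $\preceq$-larger part makes the whole $\preceq$-larger.

Let $\BG$ be a non-empty structure with a vertex order such that
$|W_g(x)|\le w$ for all $x$. Every colouring below has a number of values
bounded in terms of $\cU$, $g$ and $w$.

\subsection{Labelled graphs}
In this subsection $g\ge2$. The {\em list} of a vertex $x$ of $\BG$ is $W_g(x)$
in decreasing order; it starts with $x$. The {\em label} $\lambda(x,y)$ of a
pair of vertices records the position of $y$ in the list of $x$, if any, the
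position of $x$ in the list of $y$, if any, and a {\em weight}. The weight is
the least $r\le g$ with $y\in W_r(x)$ or $x\in W_r(y)$, and is infinite if there
is no such $r$. If $x$ has the list $x_1,\dots,x_n$, we define two colours:
\begin{itemize}
\item $c_0(x)$ records $n$, all the labels $\lambda(x_i,x_j)$, and the
$\sim_\cU$-class of $\BG$ rooted at $x_1,\dots,x_n$;
\item $c_1(x)=(c_0(x_1),\dots,c_0(x_n))$, which determines $c_0(x)$.
\end{itemize}

A {\em labelled graph} is a graph with a value of $c_1$ on each vertex and a
label on each ordered pair of adjacent vertices. A {\em lift} of a set $Q$ of
its vertices is a map $Q\to V(\BG)$ that preserves $c_1$ and the labels of the
edges inside $Q$. A {\em weak lift} has to preserve only $c_0$ and these labels.
Neither needs to be injective.

\begin{definition}
A labelled graph is {\em good} if
\begin{itemize}
\item[(a)] every vertex and every edge has a lift, and every edge has finite
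weight;
\item[(b)] every triangle has a weak lift;
\item[(c)] every induced cycle of length at least $4$ has a lift, and its total
weight is at most $g$.
\end{itemize}
\end{definition}

An edge {\em descends} from $u$ to $v$ if its label places $v$ in the list of
$u$. In a good graph every edge descends in at least one direction. Call it
{\em strict} if it descends in only one. A weak lift of an edge descending from
$u$ to $v$ has $\varphi(v)\le\varphi(u)$, with strict inequality for a strict
edge.

\begin{lemma}\label{lem:good}
Let $\Gamma$ be a non-empty good graph.
\begin{itemize}
\item[(i)] If $\varphi$ and $\psi$ are weak lifts of a clique $Q$, then
$(\BG,\varphi)\sim_\cU(\BG,\psi)$ as $Q$-rooted structures.
\item[(ii)] There is a vertex $a$ such that all edges at $a$ descend from $a$.
The set $N[a]$ has a weak lift $\varphi$.
\item[(iii)] For such $a$ and $\varphi$, let $K$ be a component of
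$\Gamma-N[a]$. In the subgraph induced on $N[K]$, join every non-adjacent pair
$u,v\in N(K)$ by an edge labelled $\lambda(\varphi(u),\varphi(v))$. The
resulting graph $\Gamma_K$ is good.
\end{itemize}
\end{lemma}
\begin{proof}
(i) We may assume $Q\ne\emptyset$. Choose $u\in Q$ with $\varphi(u)$ largest.
The images of each vertex of $Q$ occupy the same position in the lists of
$\varphi(u)$ and $\psi(u)$. These two lists give equivalent rooted structures,
because $c_0(\varphi(u))=c_0(\psi(u))$.

(ii) If there is no such $a$, then a strict edge descends into every vertex.
So there is a descending cycle with a strict edge; take a shortest one. A strict
chord would close one of its two arcs to a shorter such cycle. A non-strict
chord would close both arcs, and one of them has a strict edge. Hence the cycle
is induced and has a weak lift, which is impossible in a linear order.

Choose $x\in V(\BG)$ with $c_1(x)=c_1(a)$. Put $\varphi(a)=x$, and send each
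neighbour $u$ of $a$ to the entry of the list of $x$ named by the label of $au$.
Since $au$ has a lift, the value $c_1(a)$ ensures that $\varphi$ preserves
$c_0(u)$ and the label of $au$. If $u,v\in N(a)$ are adjacent, then the triangle
$auv$ has a weak lift, so the value $c_0(a)$ ensures that $\varphi$ preserves
the label of $uv$.

(iii) Let $uv$ be a new edge, and let $P$ be any induced path of $\Gamma$ from
$u$ to $v$ with interior in $K$. At least one such path exists. Together with
$a$ it forms an induced cycle of length at least $4$, which has a lift $\chi$.
The images of $u$ and $v$ have the same positions in the list of $\chi(a)$ as in
the list of $\varphi(a)$. So $\chi$ preserves the new label too. By concatenating
two paths from $\varphi(a)$, we see that the weight of $uv$ is at most the sum
of the weights of $au$ and $av$. Thus the cycle $P+uv$ has a lift and total
weight at most $g$. In particular (a) holds for $uv$.

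Every induced cycle of $\Gamma_K$, triangles included, is an induced cycle of
$\Gamma$, or has the form $P+uv$, or is a triangle inside $N(K)$. In the last
case $\varphi$ is a weak lift.
\end{proof}

The operation in (iii) is the basic step of the triangulation algorithm of
\cite{BBHSV}. The new edges are fraternal in the sense of \cite{NObook}, and the
bound on the holes is what keeps their weights from exceeding $g$.

An {\em assembly} over $\Gamma$ is a structure built as follows. Start with
$V(\Gamma)$ and no hyperedges. Then, finitely many times, choose a clique $Q$
with a weak lift $\varphi$, and attach a new copy of $\BG$ by identifying each
$u\in Q$ with $\varphi(u)$. Cliques may be empty.

\begin{lemma}\label{lem:assembly}
Let $\BE$ be an assembly over a good graph $\Gamma$, and let $\psi$ be a weak
lift of a clique $S$. Then $(\BE,S)\preceq(\BG,\psi)$. In particular,
$\BE\in\cU$ implies $\BG\in\cU$.
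\end{lemma}
\begin{proof}
We use induction on $|V(\Gamma)|$. If $\Gamma$ is empty, then $\BE\to\BG$.
Otherwise take $a$ and $\varphi$ from Lemma~\ref{lem:good}. For a component $K$
of $\Gamma-N[a]$, the copies of $\BG$ whose cliques meet $K$ form an assembly
$\BE_K$ over $\Gamma_K$. The structure $\BE$ consists of the set $N[a]$, the
structures $\BE_K$ attached along $N(K)$, and copies of $\BG$ attached along
cliques $Q\subseteq N[a]$. By induction,
$$(\BE_K,N(K))\preceq(\BG,\varphi|_{N(K)}),$$
and by Lemma~\ref{lem:good}(i) a copy attached along $Q\subseteq N[a]$ is
equivalent to $(\BG,\varphi|_Q)$.

If $S\subseteq N[a]$, make all these replacements. All copies are now attached
by restrictions of $\varphi$, so the result maps to $(\BG,\varphi|_S)$. This is
equivalent to $(\BG,\psi)$.

Otherwise $S$ meets some component $K$ and lies in $N[K]$. Make all the
replacements except that of $\BE_K$, and fold the part outside $\BE_K$ onto one
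copy of $\BG$. The result is $\BE_K$ with one more copy attached along $N(K)$ by
$\varphi$. This is an assembly over $\Gamma_K$, and the induction hypothesis
applies.
\end{proof}

\subsection{Duals on sparse classes}

\begin{theorem}\label{th:dual}
Let $g\ge0$, let $\cU=\UP(\cU)$ be regular, and let $\cC$ be $g$-sparse. Then
every $\BG\in\cC\setminus\cU$ maps to a structure $\BD$ of bounded size such
that each $\BA\in\cU$ with $\BA\to\BD$ has a hole longer than $g$.
\end{theorem}
\begin{proof}
We may assume that $\BG$ is non-empty and ordered as above. Colour it greedily
with $w$ colours so that $\gamma(y)\ne\gamma(x)$ for all
$y\in W_g(x)\setminus\{x\}$. For $g\ge1$ this colouring is proper. We will
refine $\gamma$ to a colouring $c$ and let $\BD$ be the quotient of $\BG$ by
$c$: its vertices are the colours used, and its hyperedges are the images of
those of $\BG$. Suppose that $h:\BA\to\BD$, where $\BA\in\cU$ has no hole longer
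than $g$. We must show that $\BG\in\cU$.

Colour $\BA$ by $h$. Each hyperedge $e$ of $\BA$ has a colour-preserving map
$\varphi_e$ onto a hyperedge of $\BG$. For $g=0$ this holds because $e$ has no
repeated vertex, and for $g\ge1$ because $c$ is proper. Attach a copy of $\BG$
to the set $V(\BA)$ along each $\varphi_e$, and call the result $\BE$. Then
$\BA\to\BE$, so $\BE\in\cU$.

\smallskip
{\em The case $g\le1$.} Let $c(x)$ consist of $\gamma(x)$ and the
$\sim_\cU$-class of $(\BG,x)$. Order the hyperedges of $\BA$ so that each meets
the earlier ones in at most one vertex. Suppose that the last hyperedge $e$
shares a vertex $u$ with an earlier one $e'$. Then we can replace the copy
$(\BG,\varphi_e(u))$ by the equivalent $(\BG,\varphi_{e'}(u))$ and fold it onto
the copy of $e'$. If $e$ shares no vertex, fold its copy onto any other copy.
These steps stay in $\cU$ and end with a structure that maps to $\BG$.

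\smallskip
{\em The case $g\ge2$.} Let $c_2(x)$ consist of $c_1(x)$, $\gamma(x)$ and the
set of pairs $(\gamma(y),\lambda(x,y))$ over the neighbours $y<x$. For $k\ge2$
put
$$c_{k+1}(x)=\bigl(c_k(x),\{c_k(y)\mid y\in N(x)\}\bigr),$$
and let $c=c_{2g+2}$. We need two properties.

First, the label of a pair $x,y$ of equal or adjacent vertices is determined by
$c_2(x)$ and $c_2(y)$. Equality is visible from $\gamma$, so let $y<x$, and let
$x'y'$ be an edge with the same colours. Then $x'$ has a neighbour $y''<x'$ with
$\gamma(y'')=\gamma(y')$ and $\lambda(x',y'')=\lambda(x,y)$. The least vertex of
the walk $y'x'y''$ is an end, and $g\ge2$, so $y'=y''$.

Second, for every closed walk of length $n\le g$ in $\BD$ there is a closed walk
in $\BG$ with the same sequence of $c_2$-colours. Here a walk is allowed to stay
at a vertex. To see this, traverse the given walk twice. By the definition of
$c_{k+1}$, we can follow it by a walk $x_0,\dots,x_{2n}$ in $\BG$ such that
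$x_j$ has the prescribed $c_{2g+2-j}$-colour. Let $x_j$ be the least vertex of
this walk. One of the indices $j'=j\pm n$ lies between $0$ and $2n$. We have
$x_j\in W_g(x_{j'})$ and $\gamma(x_j)=\gamma(x_{j'})$. So $x_j=x_{j'}$, and the
part between them is the required closed walk.

By the first property, $h$ turns the graph of $\BA$ into a labelled graph with
weights at most $1$, and every $\varphi_e$ is a lift. An induced cycle either is
a triangle inside a hyperedge, or is a hole and has a lift by the second
property. So the labelled graph is good, and $\BE$ is an assembly over it.
Lemma~\ref{lem:assembly} gives $\BG\in\cU$.
\end{proof}

\begin{corollary}\label{cor:dual}
A regular family of bounded treewidth with no hole longer than $g$ has a finite
dual on every $g$-sparse class.
\end{corollary}
\begin{proof}
Its upward closure is regular by Theorem~\ref{th:up}. Apply
Theorem~\ref{th:dual} to this closure.
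\end{proof}

\section{Antichain dualities and holes}\label{sec:anti}

To exclude long holes we use a variant of the familiar construction that
replaces the arcs of a complete graph by copies of a gadget.

\begin{definition}
A {\em splitting} of $\BA$ consists of a set $M\subseteq V(\BA)$, a vertex
$v\notin M$, and a structure $\hat\BA$ obtained by replacing each occurrence of
$v$ in a hyperedge by one of two new vertices $v^-,v^+$. We require that $v^-$
and $v^+$ are joined by a path in $\hat\BA-M$. Their distance in this graph is
the {\em length} of the splitting.

For $m\ge2$, the {\em unfolding} $\BB(m)$ contains $M$ and new vertices
$v_1,\dots,v_m$. For each ordered pair $(i,j)$ with $i\ne j$ it has a copy of
$\hat\BA$ containing $M$, with $v^-=v_i$ and $v^+=v_j$. The other vertices of a
copy are {\em inner}, and belong to no other copy.
\end{definition}

\begin{lemma}\label{lem:unfold}
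Let $\cO$ be an antichain of cores and $\BA\in\cO$. For every splitting of
$\BA$, the unfolding $\BB(m)$ is $\cO$-free, but it maps to no $\cO$-free
structure with fewer than $m$ vertices.
\end{lemma}
\begin{proof}
Suppose that the projection $\BB(m)\to\BA$ has a section $s$. Take a path from
$v^-$ to $v^+$ in $\hat\BA-M$, and for each of its edges a hyperedge containing
it. The section sends each corresponding hyperedge of $\BA$ to its version in
some copy of $\hat\BA$. Consecutive ones share an inner vertex, so all of them
go to the same copy $(i,j)$. Then $v_i=s(v)=v_j$, which is false. By
Lemma~\ref{lem:section}, $\BB(m)$ is $\cO$-free.

A homomorphism to a structure with fewer than $m$ vertices identifies some $v_i$
and $v_j$. On the copy $(i,j)$ it induces a homomorphism from $\BA$.
\end{proof}

A hole of length $n$ gives a splitting of length $n$. Let $v$ be a vertex of the
hole and $M$ the set of all vertices outside the hole. For $n=1$, put $v^+$ in
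one of the repeated positions. For $n=2$, put $v^+$ in one of the two
hyperedges. For $n\ge3$, put $v^+$ in the hyperedges that contain the
predecessor of $v$ on the hole. All other occurrences of $v$ become $v^-$.

In each case $\hat\BA-M$ is a path of length $n$. So $\BB(m)-M$ consists of
$v_1,\dots,v_m$ joined by internally disjoint paths of length $n$. If we order
$M$ first, the $v_i$ next and the inner vertices last, then
\begin{equation}\label{eq:wcol}
|W_r(x)|\le|M|+2r+1\qquad\mbox{for all $x$ and all $r<n$.}
\end{equation}
Thus the unfoldings form an $(n-1)$-sparse class, and Lemma~\ref{lem:unfold}
gives the following.

\begin{corollary}\label{cor:holes}
If an antichain of cores has a finite dual on every $g$-sparse class, then it
has no hole longer than $g$.\qed
\end{corollary}

We can now state the main results.

\begin{theorem}\label{th:main}
Let $g\ge0$ and let $\cO$ be an antichain of cores. If $g\ge2$, assume that for
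some $s$ no member of $\cO$ has a $K_{s,s}$ subgraph. Then $\cO$ has a finite
dual on every $g$-sparse class if and only if $\cO$ is regular and has no hole
longer than $g$.
\end{theorem}

\begin{theorem}\label{th:be}
Let $\cO$ be an antichain of cores with bounded expansion. Then $\cO$ has a
finite dual on every class with bounded expansion if and only if $\cO$ is
regular and its holes have bounded length.
\end{theorem}

Two ingredients are still missing. They are proved in
Sections~\ref{sec:necreg} and~\ref{sec:short}.

\begin{theorem}\label{th:necreg}
Let $\cO$ be an antichain of cores with bounded treewidth and holes of bounded
length. If $\cO$ has a finite dual on every class of bounded treewidth, then
$\cO$ is MSO-definable, and hence regular.
\end{theorem}

\begin{theorem}\label{th:short}
Let $\cO$ be an antichain of cores with bounded expansion that has a finite dual
on every class with bounded expansion. Then $\cO$ has bounded treewidth and its
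holes have bounded length.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{th:main} and~\ref{th:be} from
Theorems~\ref{th:necreg} and~\ref{th:short}]
Under either of the two conditions of Theorem~\ref{th:main}, $\cO$ has no hole
longer than $g$, by Corollary~\ref{cor:holes}. So it has bounded treewidth: by
(G1) if $g\ge2$, and by Section~\ref{sec:prelim} if $g\le1$. Now
Corollary~\ref{cor:dual} gives the ``if'' part, and Theorem~\ref{th:necreg}
gives the ``only if'' part.

A family with bounded expansion excludes some $K_{s,s}$, so the ``if'' part of
Theorem~\ref{th:be} follows from Theorem~\ref{th:main}. For the ``only if''
part, apply Theorem~\ref{th:short} and then Theorem~\ref{th:necreg}.
\end{proof}

The proof shows that ``regular'' may be replaced by ``MSO-definable'' in both
theorems. We close the section by showing that their hypotheses on $\cO$ are
needed.

For $n\ge2$, let $\BA_n$ have levels $0,\dots,n$ with $n$ vertices each. One
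binary relation contains all arcs from each level to the next, and another
contains all pairs of distinct vertices on the same level. Two unary relations
mark the first and the last level, and a ternary relation contains all
triangles. The $\BA_n$ form an antichain of cores with no hole longer than $2$.
Every subfamily is regular, because if $\BX\oplus\BY=\BA_n$ with $|I|<n$, then
$\BX$ or $\BY$ consists of roots only. Let $\BP_n$ be obtained by collapsing
each level of $\BA_n$ to a vertex. The $\BP_n$ have treewidth $1$, and
$\BA_m\to\BP_n$ exactly when $m=n$. For a fixed $\BD$, the set of $n$ with
$\BP_n\to\BD$ is eventually periodic. So the $\BA_n$ with $n$ a square have no
finite dual on the $\BP_n$. Hence Theorem~\ref{th:main} fails for every $g\ge2$
without its hypothesis.

Next take a sequence of core graphs of girth at least $5$ and increasing
chromatic numbers greater than $2$, each with girth larger than the order of all
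earlier ones. They form an antichain $\cO$ with no $K_{2,2}$ and with
arbitrarily long holes. A class $\cC$ with bounded expansion has chromatic
number at most some $k$. Take a finite dual on $\cC$ of the finitely many
$k$-colourable members of $\cO$. The products of its members with $K_k$ form a
dual of $\cO$ on $\cC$. So in Theorem~\ref{th:be} it is not enough to assume
that $\cO$ excludes some $K_{s,s}$.

\section{Antichains with restricted duals are regular}\label{sec:necreg}

Here we prove Theorem~\ref{th:necreg}. The plan is to show that membership of
$\BA$ in $\cO$ can be tested on homomorphisms $\BB\to\BA$ with fibres of bounded
size. The reduction to bounded fibres comes from Corollary~\ref{cor:dual},
applied to an auxiliary antichain.

We may assume that the members of $\cO$ are non-empty, since otherwise $\cO$ has
a single member. Let them have treewidth at most $t$ and no hole longer than
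$\ell$, where $\ell\ge3$. Let $\cD_0$ be a finite dual of $\cO$ on the
structures of treewidth at most $t$. Define $\cQ$ to be the family of structures
$\BA$ of treewidth at most $t$, with no hole longer than $\ell$, such that $\BA$
maps to no member of $\cD_0$ but every proper substructure of $\BA$ maps to one.
We have $\cO\subseteq\cQ\subseteq\UP(\cO)$, the first inclusion by
Lemma~\ref{lem:section}. The family $\cQ$ is MSO-definable; the bound on the
treewidth is expressed by finitely many excluded minors.

\begin{lemma}\label{lem:tree}
There are $b$ and $\Delta$ such that every $\BA\in\cQ$ has at most $b$
components, each with a spanning tree of maximum degree at most $\Delta$.
\end{lemma}
\begin{proof}
First let $|S|\le2t+2$. For each component $K$ of $\BA-S$, choose a homomorphism
$f_K$ from the substructure induced outside $K$ to a member of $\cD_0$. Suppose
that for $K\ne K'$ the maps $f_K$ and $f_{K'}$ have the same target and agree on
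$S$. Using $f_{K'}$ on $K$ and $f_K$ elsewhere, we could map $\BA$ to that
target. So $\BA-S$ has at most $b$ components, where $b$ depends only on $t$ and
$\cD_0$.

Now let $S$ be any non-empty set. In a rooted tree decomposition of width at
most $t$, mark one node for each vertex of $S$, with that vertex in its bag.
Close the marked set under least common ancestors. At most $2|S|$ nodes are then
marked; let $S'$ be the union of their bags. The neighbourhood of a component of
$\BA-S'$ lies in the bags of one marked node and its nearest marked ancestor, if
there is one. So $\BA-S'$ has at most $2b|S|$ components, and $\BA-S$ has at
most $2b|S|+|S'|\le2(b+t+1)|S|$. Apply (G5) to each component of $\BA$.
\end{proof}

Given $\BA\in\cQ$, number its components, choose such a spanning tree with a
root in each, and number the children of every vertex. Record these choices in
finitely many new relations: unary relations ``root of the $i$th of $n$
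components'' and ``has exactly $j$ children'', and binary relations $E_j$ from a
vertex to its $j$th child. Let $\cQ^*$ be the family of all expansions obtained
in this way. It is MSO-definable, has treewidth at most $t$, and has no hole
longer than $\ell$.

Every homomorphism $\BA_1^*\to\BA_2^*$ between members of $\cQ^*$ is an
isomorphism. Indeed, by induction from the roots, it maps the first spanning
forest isomorphically onto the second. The image of $\BA_1$ is a substructure of
$\BA_2$ that maps to no member of $\cD_0$, so it is all of $\BA_2$.

\begin{lemma}\label{lem:fibres}
There is $d$ with the following property. If $\BA\in\cQ$, $\BB$ has treewidth at
most $t$, and $\pi:\BB\to\BA$ has no section, then $\pi$ factors through a
homomorphism $\BB'\to\BA$ that has no section and has fibres of size at most
$d$.
\end{lemma}
\begin{proof}
By Corollary~\ref{cor:dual}, $\cQ^*$ has a finite dual on the structures of its
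type with treewidth at most $t$. Let $d\ge1$ bound the sizes of its members.

Fix an expansion $\BA^*\in\cQ^*$ of $\BA$. Expand $\BB$ to $\BB^*$ by pulling
back the new unary relations along $\pi$, and letting $E_j(x,y)$ hold when $x$
and $y$ are adjacent in $\BB$ and $E_j(\pi(x),\pi(y))$ holds. This does not
change the graph of $\BB$. The structure $\BB^*$ is $\cQ^*$-free: a homomorphism
to it from a member of $\cQ^*$, followed by $\pi$, would be an isomorphism and
would yield a section. So there is $\psi:\BB^*\to\BD^*$, where $\BD^*$ is
$\cQ^*$-free and has at most $d$ vertices.

Let $\BB'$ be the image of $\BB$ under $x\mapsto(\pi(x),\psi(x))$. Suppose that
its projection to $\BA$ has a section $a\mapsto(a,s(a))$. Then $s$ preserves the
relations of $\sigma$ and the new unary relations. If $E_j(a,a')$ holds, then
$a$ and $a'$ lie in a hyperedge of $\BA$. Its image under the section comes from
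a hyperedge of $\BB$. Hence $\BB$ has adjacent vertices $x,x'$ over $a,a'$ with
$\psi(x)=s(a)$ and $\psi(x')=s(a')$, and $s$ preserves $E_j$ as well. Thus
$\BA^*\to\BD^*$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:necreg}]
Let $\cD_1$ be a finite dual of $\cO$ on the structures of treewidth less than
$d(t+1)$. We claim that $\BA\in\cO$ if and only if $\BA\in\cQ$ and
\begin{quote}
whenever $\BB'\to\BA$ has fibres of size at most $d$ and has no section, $\BB'$
maps to a member of $\cD_1$.
\end{quote}
If $\BA\in\cO$, then every such $\BB'$ is $\cO$-free and has treewidth less than
$d(t+1)$, so the condition holds. Conversely, let $\BA\in\cQ$ satisfy it. There
is $\pi:\BB\to\BA$ with $\BB\in\cO$. If $\pi$ had no section, then
Lemma~\ref{lem:fibres} and the condition would map $\BB$ to a member of $\cD_1$,
which is impossible. So $\BA$ is a retract of the core $\BB$, and $\BA=\BB$.

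The condition is expressible in MSO. We may take $V(\BB')$ to be a subset of
$V(\BA)\times\{1,\dots,d\}$. Then $\BB'$ is described by $d$ sets of vertices of
$\BA$ and, for each tuple of indices, the set of hyperedges of $\BA$ that occur
in $\BB'$ with those indices. Sections, and homomorphisms to a fixed finite
structure, are described by boundedly many sets of vertices.
\end{proof}

\section{Duals on classes of bounded expansion force short holes}
\label{sec:short}

It remains to prove Theorem~\ref{th:short}, so let $\cO$ satisfy its hypotheses.
The bound \eqref{eq:wcol} is no longer sufficient, since $M$ grows with $\BA$.
We first bound the treewidth of $\cO$ by finding splittings in which $M$ is
sparsely attached to the rest. We then use the treewidth to shrink $M$.

Let $w(r)$ bound the weak $r$-colouring numbers of $\cO$. For $r\ge1$ put
$$f(r)=(2^{r+1}+1)w(r),\qquad p(r)=f(r)^r.$$
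Let $\BA\in\cO$ and $M\subseteq V(\BA)$. An {\em $r$-fan} from $x$ to $M$ is a
set of paths of length at most $r$ from $x$ to $M\setminus\{x\}$ that are
disjoint except at $x$. Call $x$ {\em light for $M$} if for every $r$ each such
fan has at most $f(r)$ paths. Call $M$ {\em closed} if all vertices outside $M$
are light for $M$.

A vertex that is light for $M$ is light for every subset of $M$. Hence deleting
a light vertex from a closed set leaves a closed set. Such deletions are the
steps of the greedy procedure for admissibility in \cite{Dv}. For $x\notin M$,
let $\Pi_r(x)$ be the set of vertices of $M$ that can be reached from $x$ by a
path of length at most $r$ with no other vertex in $M$.

\begin{lemma}\label{lem:light}
At least half of the vertices of any set $M$ are light for $M$. If $M$ is closed
and $x\notin M$, then $|\Pi_r(x)|\le p(r)$.
\end{lemma}
\begin{proof}
Fix $r$ and an order with $|W_r(y)|\le w(r)$ for all $y$. In an $r$-fan from
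$x$, at most $w(r)$ paths have a least vertex other than $x$. If the fan has
more than $f(r)$ paths, then $x\in W_r(y)$ for more than $2^{r+1}w(r)$ vertices
$y\in M$. This happens for at most $|M|/2^{r+1}$ vertices $x$. Summing over
$r\ge1$ gives the first claim.

For the second, take a tree of depth at most $r$ rooted at $x$, with leaves
$\Pi_r(x)$ and no other vertex in $M$. Every non-leaf is light, so it has at
most $f(r)$ children.
\end{proof}

\begin{lemma}\label{lem:slit}
For every $r\ge1$ there is $\kappa$ such that each $\BA\in\cO$ of treewidth at
least $\kappa$ has a splitting of length greater than $r$ in which $M$ is
closed.
\end{lemma}
\begin{proof}
Put $k=2p(r)+2$ and $\kappa=2(3k+f(1)+1)$, and take $\beta$ from (G4). The
{\em rank} of a set $K$ is the least size of a set $X$ with $|X|\le\kappa$ and
$\beta(X)\cap N[K]=\emptyset$, and is infinite if there is no such $X$. Rank is
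monotone, and it is subadditive as long as the sum is at most $\kappa$. Call $K$
{\em large} if its rank exceeds $k$. Every set $\beta(X)$ is large, and
$\beta(\emptyset)$ is the only large component of $\BA$.

A {\em fork} consists of a closed set $M$, a vertex $v\notin M$, and two
disjoint large sets $L$ and $R$, each a union of components of $\BA-M-v$ that
are adjacent to $v$. We first show that a fork exists. Suppose not.

Then for no closed $M$ does $\BA-M$ have two large components. For otherwise we
could delete light vertices from $M$ one by one until it is empty, and the
deletion that merges the two would give a fork.

Start from the closed set $V(\BA)$, and delete light vertices until the
complement first has a large component $K$. It consists of the vertex $v$ just
deleted and earlier components $K_1,\dots,K_n$, none of them large. Their union
has rank at most $3k$. Indeed, if it is large, then the first large union
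$K_1\cup\dots\cup K_i$ has rank at most $2k$, and the union of the remaining
components is not large because there is no fork. Also, $v$ has at most $f(1)$
neighbours in the current set $M$. So there is $X$ with $|X|\le\kappa/2$ and
$\beta(X)\cap N[K]=\emptyset$.

Continue deleting light vertices of $M$, but only those in $\beta(X)$, for as
long as possible. The set $K$ remains a component. At the end, put
$X'=X\cup(M\cap\beta(X))$. Every path from a vertex $x\in M\cap\beta(X)$ to
$M\setminus\{x\}$ meets $X'\setminus\{x\}$. So if $x$ were light for $X'$, it
would be light for $M$, and the process would not have stopped. Hence all
vertices of $X'$ that are light for $X'$ lie in $X$, and
Lemma~\ref{lem:light} gives $|X'|\le\kappa$. Now $\beta(X')\subseteq\beta(X)$
avoids both $M$ and $K$. It lies in a second large component of $\BA-M$, a
contradiction.

Choose a fork with $M$ minimal. Every light vertex $u\in M$ is adjacent to both
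$L$ and $R$, since otherwise deleting $u$ from $M$ would give another fork.
Moreover $|M|\ge k$. If not, the component $\beta(M\cup\{v\})$, which lies
outside $L$ or outside $R$, would show that one of them is not large. By
Lemma~\ref{lem:light} there is a light vertex $u\in M\setminus\Pi_r(v)$.

Replace $v$ by $v^-$ in the hyperedges that meet $L$, and by $v^+$ elsewhere.
The set $M'=M\setminus\{u\}$ is closed. In $\hat\BA-M'$ there is a path from
$v^-$ to $v^+$ through $L$, $u$ and $R$. Every path from $v^-$ to $v^+$ in this
graph leaves $L\cup\{v^-\}$ through $u$. As $u\notin\Pi_r(v)$, its length is
greater than $r$.
\end{proof}

\begin{lemma}\label{lem:tw}
The family $\cO$ has bounded treewidth.
\end{lemma}
\begin{proof}
Otherwise, for each $r\ge2$ take a splitting from Lemma~\ref{lem:slit}, and let
$\BB_r$ be its unfolding with $m=r$. By Lemma~\ref{lem:unfold}, $\cO$ has no
finite dual on the class of all $\BB_r$. We show that this class has bounded
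expansion, which is a contradiction.

Fix $s\ge1$. Let $\pi:\BB_r\to\BA$ be the projection, and order $\BA$ so that
all sets $W_s(x)$ have size at most $w(s)$. If $r<2s$, then the fibres of $\pi$
have size at most $4s^2$. Ordering $\BB_r$ fibre by fibre bounds its weak
$s$-colouring number by $4s^2w(s)$.

Let $r\ge2s$. Order $\BB_r$ with $M$ first, the $v_i$ next and the inner
vertices last, following the order of $\BA$ within the first and the last group.
Fix $x$ and count the vertices $y\in W_s(x)$.

If $y$ is inner, then the witnessing path lies in the copy of $x$ and has only
inner vertices. This leaves at most $w(s)$ choices. If $y$ is one of the $v_i$,
then the path avoids $M$. The $v_i$ are more than $2s$ apart in $\BB_r-M$, so
there is at most one choice.

If $y\in M$, then the path projects to a walk in $\BA$ on which the end $y$ is
the least vertex of $M$. For $j\le s$, let $b_j$ be the largest number of ends
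of such walks of length at most $j$ from one starting vertex. The least vertex
$z$ of the whole walk can be chosen in at most $w(s)$ ways. Either $z=y$, or
$z\notin M$ and the next vertex of $M$ on the walk is in $\Pi_s(z)$. From there
a shorter walk of the same kind leads to $y$. So $b_0\le1$ and
$b_j\le w(s)(1+p(s)b_{j-1})$, and $b_s$ is bounded independently of $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:short}]
By Lemma~\ref{lem:tw}, the members of $\cO$ have treewidth at most some $t$. Put
$c=2t+2$. Consider the splittings given by the holes of length at least $3$ in
members of $\cO$. Their unfoldings $\BB(c)$ have treewidth less than $c^2(t+1)$
and are $\cO$-free. So there is $d$ such that each of them has a homomorphism
$\psi$ to an $\cO$-free structure with at most $d$ vertices.

Fix one such hole and its $\psi$. For every $m$, let $\BB'(m)$ be obtained from
$\BB(m)$ by identifying the vertices of $M$ that have the same image under
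$\psi$. Then $\BB'(c)$ is $\cO$-free. We claim that every $\BB'(m)$ is
$\cO$-free.

Suppose that $h:\BA'\to\BB'(m)$ with $\BA'\in\cO$. Let $V_i$ consist of $v_i$
and the inner vertices of all copies $(i,j)$ and $(j,i)$. An {\em $i$-region} is
a component of $h^{-1}(V_i)$; regions with different indices count as distinct.
Regions are connected, and each vertex lies in at most two of them. In a tree
decomposition of $\BA'$ of width at most $t$, replace every vertex by the
regions containing it. This gives a tree decomposition of the intersection graph
of the regions with bags of size at most $c$. So that graph has a proper
colouring $\chi$ with colours $1,\dots,c$.

Define $h':\BA'\to\BB'(c)$ as follows. If $h(x)$ is in the image of $M$, put
$h'(x)=h(x)$. If $h(x)=v_i$ and $x$ lies in the $i$-region $\rho$, put
$h'(x)=v_{\chi(\rho)}$. If $h(x)$ is an inner vertex of the copy $(i,j)$, then
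$x$ lies in an $i$-region $\rho$ and a $j$-region $\rho'$, and $h'(x)$ is the
corresponding vertex of the copy $(\chi(\rho),\chi(\rho'))$.

Consider a hyperedge of $\BA'$ that $h$ sends into the copy $(i,j)$. It meets at
most one $i$-region and at most one $j$-region. If it meets both, then they
intersect, because $v_i$ and $v_j$ are not adjacent; so they have different
colours. Hence $h'$ sends it to the corresponding hyperedge of a single copy.
Thus $h'$ is a homomorphism. This is impossible, and the claim follows.

Finally, take $\BB'(n)$ for every hole of every length $n\ge3$. The image of $M$
has at most $d$ vertices. As in \eqref{eq:wcol}, the weak $r$-colouring number
of $\BB'(n)$ is at most $d+2r+1$ if $n>r$. If $n\le r$, then $\BB'(n)$ has at
most $d+r^3$ vertices. So these structures form a class with bounded expansion,
and they map to $\cO$-free structures with at most $d'$ vertices, for some $d'$.
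Since $\BB(n)\to\BB'(n)$, Lemma~\ref{lem:unfold} gives $n\le d'$.
\end{proof}

\end{document}
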